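\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\L{\mathcal L}
\def\gen{\mathfrak g}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Meromorphic solutions of algebraic Schwarzian differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\bf Abstract:} Let $f$ be a transcendental meromorphic solution of an arbitrary algebraic equation $F(z,f,S_f)=0$ with constant, rational or small coefficients, where $S_f$ is the Schwarzian derivative. We prove that $f$ satisfies a first-order algebraic differential equation with coefficients of the same kind, unless $S_f$ is itself of that kind. This gives a description of all solutions. For $S_f^p=R(z,f)$ we obtain the complete list, for every $p$ and without assuming autonomy. If $R$ depends on $f$, then $f$ solves a Riccati equation or an equation $f'^2=a(z)q(f)$, or belongs to one of three autonomous elliptic families.

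\medskip
\noindent{\footnotesize {\it Mathematics Subject Classification (2020)}: Primary 34M05; Secondary 30D35.\\
{\it Key words and phrases.} Schwarzian derivative, Malmquist theorem, admissible solution, elliptic function.}
\end{quotation}

\section{Introduction}

For a nonconstant meromorphic function $f$ in the plane, let
$$S_f=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2$$
be its Schwarzian derivative. It does not change when $f$ is followed by a M\"obius transformation. It is holomorphic where $f$ is locally injective and has a double pole at every other point. As usual, $S(r,f)$ denotes a quantity that is $o(T(r,f))$ outside a set of finite measure, and a function $a$ is {\it small} if $T(r,a)=S(r,f)$.

The {\it Schwarzian differential equation} is
\begin{equation}\label{sch}
S_f^{\,p}=R(z,f),
\end{equation}
where $p$ is a positive integer and $R$ is rational in $f$. Ishizaki \cite{I91} determined the possible denominators of $R$ when the coefficients are small, and reduced the autonomous equation to six canonical types. Liao and Wu \cite{LW} found all transcendental solutions of five types, and those solutions of the remaining type that have a Picard exceptional value. That type was then completed in \cite{ZLWZ}. With the normal forms of \cite{CLW}, the outcome is as follows.

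\begin{thmA}
If $R$ has constant coefficients, then every transcendental meromorphic solution of \eqref{sch} is a M\"obius transform of $\Psi(\alpha z+\beta)$, where $\Psi$ is $e^z$, $\sin z$, $\wp$, $\wp'$ $(g_2=0)$, $\wp^2$ $(g_3=0)$ or $\wp^3$ $(g_2=0)$.
\end{thmA}

The non-autonomous equation is less well understood. For $p=1$ and small coefficients, Ishizaki \cite{I97} and Liu \cite{Liu} showed that $S_f$ is small, or $f$ satisfies a Riccati equation, or
\begin{equation}\label{ish}
f'^2+B(z,f)f'+A(z,f)=0,
\end{equation}
where $A,B$ are polynomials in $f$ with small coefficients. For general $p$, the strongest result known to us is due to Liu \cite{Liu}.

\begin{thmB}
Let $f$ be a transcendental meromorphic solution of \eqref{sch} with rational coefficients. After a M\"obius transformation, either $f$ satisfies a Riccati equation with small coefficients, one of five binomial first-order equations, or an equation \eqref{ish}; or \eqref{sch} reduces to $S_f=c(z)$ or to one of six further types with $p\in\{2,3\}$.
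\end{thmB}

The simplest of the six types is $S_f^2=c(z)(f-\alpha(z))/(f-\tau)$. Theorem B does not say whether they have solutions, or whether they reduce to first order. For the general {\it algebraic Schwarzian equation}
\begin{equation}\label{alg}
F(z,f,S_f)=0,
\end{equation}
Hotzel and Jank \cite{HJ} obtained necessary conditions on the Newton polygon and a defect relation.

We show that every equation \eqref{alg} obeys a theorem of Malmquist type. Throughout, $K$ denotes any one of three fields:
$$\C,\qquad \C(z),\qquad \text{the field of meromorphic functions small with respect to } f.$$
Its algebraic closure, which consists of algebroid functions, is denoted by $k$. We say that \eqref{alg} is an equation {\it over} $K$ if $F$ is a nonzero polynomial in its last two variables with coefficients in $K$.

\begin{thm}\label{T1}
Let $f$ be a transcendental meromorphic solution of an equation \eqref{alg} over $K$. Then either $S_f\in K$, or
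$$Af'^2+Bf'+C=0$$
for some $A,B,C\in K[f,S_f]$ with $(A,B)\ne(0,0)$. In the second case $f$ satisfies a first-order algebraic differential equation with coefficients in $K$.
\end{thm}

Combined with the classical theory of first-order equations, this describes all solutions.

\begin{thm}\label{T2}
A transcendental meromorphic function $f$ satisfies an equation \eqref{alg} over $K$ if and only if one of the following holds, where $\phi$ is an algebroid function:
\begin{itemize}
\item[\rm(a)] $S_f\in K$;
\item[\rm(b)] $f\in k(\phi)$, where $\phi'=a_0+a_1\phi+a_2\phi^2$ with $a_j\in k$;
\item[\rm(c)] $f\in k(\phi,\phi')$, where $\phi'^2=a\,\phi(\phi-1)(\phi-\lambda)$ with $a\in k$ and $\lambda\in\C\setminus\{0,1\}$.
\end{itemize}
\end{thm}

\begin{corollary}\label{C1}
The nonconstant meromorphic solutions of autonomous equations \eqref{alg} are exactly the nonconstant rational functions, rational functions of $e^{cz}$, and elliptic functions. Every meromorphic solution of an equation \eqref{alg} with rational coefficients has finite order.
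\end{corollary}

For \eqref{sch} the answer is explicit. If $R$ does not depend on $f$, the equation just prescribes $S_f\in K$, so we leave this case aside.

\begin{thm}\label{T3}
Let $R(z,w)\in K(w)\setminus K$, and let $f$ be a transcendental meromorphic solution of \eqref{sch}. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $f'=V(z,f)$, where $V=a_0+a_1w+a_2w^2$ with $a_j\in K$, and
$$R=\Big(VV_{ww}-\tfrac12V_w^2+2V(\log V)_{zw}+(\log V)_{zz}-\tfrac12\big((\log V)_z\big)^2\Big)^p.$$
\item[\rm(ii)] $f'^2=a(z)q(f)$, where $a\in K$, $q\in\C[w]$, $\deg q\le4$, and
$$R=\left(a\Big(\frac{q''}2-\frac{3q'^2}{8q}\Big)+\frac12\Big(\frac{a'}a\Big)'-\frac18\Big(\frac{a'}a\Big)^2\right)^p.$$
\item[\rm(iii)] $R$ has constant coefficients, and $f$ is a M\"obius transform of $\Psi(z-z_0)$, where
$$\Psi=\wp'\ \ (g_2=0,\ 3\mid p),\qquad \Psi=\wp^2\ \ (g_3=0,\ 2\mid p),\qquad\text{or}\quad\Psi=\wp^3\ \ (g_2=0,\ 3\mid p).$$
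\end{itemize}
Conversely, every nonconstant meromorphic solution of the first-order equation in {\rm(i)} or {\rm(ii)} solves \eqref{sch} with the stated $R$, and every function in {\rm(iii)} solves an autonomous equation \eqref{sch} with the stated $p$.
\end{thm}

\begin{remark}
In particular, a non-autonomous equation \eqref{sch} as in Theorem \ref{T3} can have a transcendental solution with small coefficients only if $R$ is a $p$th power. In (iii) the function $R$ has three poles, whereas in each of the six residual types of Theorem B it has at most two. Those types therefore have no transcendental solutions, except when they are powers of equations with $p=1$. Theorem \ref{T3} also replaces \eqref{ish} by an equation with separated variables. Which of the first-order equations in (i) and (ii) have meromorphic solutions is a separate, classical question (see \cite{Laine}) that we do not revisit.
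\end{remark}

Liao and Wu \cite{LW} observed that Ishizaki's six types do not account for rational solutions. Our last result adds these to Theorem A.

\begin{thm}\label{T4}
A nonconstant rational function satisfies an autonomous equation \eqref{sch} if and only if it is a M\"obius transform of $(z-z_0)^m$ for some $z_0\in\C$ and $m\ge1$.
\end{thm}

The proofs do not use Theorems A and B, but several ideas come from earlier work. Comparing Laurent expansions at the poles of $S_f$ and building small auxiliary functions is the method of \cite{I91,I97,LW,Liu}; a special case of our function \eqref{chi} appears in \cite{Liu}. Lemmas \ref{fixed} and \ref{sym} are versions of Eremenko's finiteness property (see \cite{ELN}), and the indices \eqref{delta} were computed for $m=2,3,4,6$ in \cite{CLW}. Applying the Riemann--Roch theorem to symmetric differentials is a device from Diophantine geometry, as in \cite{Vojta}. Lemma \ref{first} is the theorem of Malmquist, Poincar\'e and Eremenko \cite{E82,Mat}; we include a proof because we need its local form. The main new difficulty is at the poles of $S_f$ that lie over moving values of $f$, where the equation does not determine the Taylor series of a solution.

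\section{Preliminaries}

Let $f$ be transcendental and let $\M$ be the field of meromorphic functions in $\C$. Since $K$ is algebraically closed in $\M$, the fields $k$ and $\M$ are linearly disjoint over $K$. Any finitely many elements of the compositum $k\M$ are meromorphic on the Riemann surface of one element of $k$, a finite branched cover of the plane. A {\it point} means a point of such a surface, which we enlarge when necessary. Orders are measured in the variable $z$, and Nevanlinna functions are divided by the number of sheets.

We use the following standard facts about algebroid functions \cite{Sel}. The first main theorem and the lemma on the logarithmic derivative hold. Elements of $k$ are small, and the branch points have counting function $S(r,f)$. If $h$ is algebraic over $k(g)$, then $T(r,h)=O(T(r,g))+S(r,f)$. In particular, $f$ is transcendental over $k$.

A set of points is {\it thin} if its counting function is $S(r,f)$, and {\it almost all} means all outside a thin set. The zeros and poles of a nonzero small function form a thin set. A quantity $c(z_0)$ is {\it given by $k$} on a set $\Sigma$ if there is $\eta\in k$ with $c(z_0)=\eta(z_0)$ for almost all $z_0\in\Sigma$. If $\Sigma$ is not thin, $\eta$ is unique. Each Taylor coefficient of an element of $k$ is given by $k$.

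Let $\B$ be the set of $h\in k\M$ such that $T(r,h)=O(T(r,f))+S(r,f)$, $m(r,h)=S(r,f)$, and the poles of $h$ in any thin set contribute $S(r,f)$ to $N(r,h)$.

\begin{lemma}\label{ring}
The set $\B$ is a ring, closed under differentiation and integrally closed in $k\M$. It contains $k$, $S_f$, and $g'/g$ whenever $g\ne0$ and $T(r,g)=O(T(r,f))+S(r,f)$. If $H\in\B$ has a thin set of poles and agrees with $\eta\in k$ on a set that is not thin, then $H=\eta$.
\end{lemma}

\begin{proof}
Clearly $\B$ is a ring containing $k$. It contains the stated logarithmic derivatives, since they have proximity function $S(r,f)$ and poles of order at most one. Writing $h'=h\cdot h'/h$ shows that it is closed under differentiation, so $S_f\in\B$. A root $h$ of a monic polynomial with coefficients $p_i$ satisfies $|h|\le1+\sum|p_i|$, which gives integral closedness. Finally, $H-\eta$ is small and its zeros are not thin, so it vanishes.
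\end{proof}

Let $L\subset k\M$ be a finite extension of $k(f)$. It is the function field of a smooth projective curve $X$ over $k$, of genus $\gen$. We call the elements $P$ of $X$ {\it places}, and write $\nu_P$ for the valuation, $\O_P$ for the local ring, and $h(P)\in k\cup\{\infty\}$ for the value of $h\in L$. Let $\L(nP)$ be the usual Riemann--Roch space and $\A_P=\bigcup_n\L(nP)$.

Let $h\mapsto h_z$ be the derivation of $L$ that extends $d/dz$ on $k$ and kills $f$. Let $h\mapsto h_f$ be the derivation that kills $k$ and sends $f$ to $1$. Then $h'=h_z+h_ff'$ for $h\in L$. If $t$ is a local parameter at $P$ and $h=\sum h_jt^j$ with $h_j\in k$, then every derivation $\delta$ on $L$ extending $d/dz$ on $k$ satisfies
\begin{equation}\label{der}
\delta h=\sum h_j't^j+\frac{dh}{dt}\,\delta t,
\end{equation}
because the two sides agree on $k(t)$.

For each place $P$ fix $g_P\in\A_P\setminus k$. The poles of $g_P$, as a function of $z$, are called {\it $P$-points}.

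\begin{lemma}\label{points}
Let $h\in L\setminus\{0\}$.
\begin{itemize}
\item[\rm(a)] At almost every $P$-point $z_0$ the order of $h$ is $\mu(z_0)\nu_P(h)$, where $\mu(z_0)$ is a positive integer independent of $h$.
\item[\rm(b)] Almost every zero (pole) of $h$ is a $P$-point for some zero (pole) $P$ of $h$ on $X$.
\item[\rm(c)] Suppose that $h$ is $S_f$ or the logarithmic derivative of an element of $L$, and that $P$ is a pole of $h$ on $X$. Then $\A_P\subset\B$, and the counting function $\overline N_P$ of the $P$-points satisfies $T(r,f)\le C\,\overline N_P(r)+S(r,f)$ for a constant $C$. In particular, the $P$-points are not thin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $P$ is the only pole of $g_P$ on $X$, the ring $\O_P$ is integral over the localization of $k[1/g_P]$ at the ideal $(1/g_P)$. So each element of $\O_P$ is holomorphic at almost all $P$-points, and each unit is also nonzero there. Take for $\mu(z_0)$ the order of a local parameter at $z_0$. It is positive because $\nu_P(g_P)<0$.

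(b) The element $h$ is integral over $k[\sum g_P]$, the sum being over its poles on $X$. For zeros, consider $1/h$.

(c) The ring $\A_P$ is integral over $k[h]\subset\B$. The poles of $h$ are at most double, so $\mu(z_0)\le2$ at almost all $P$-points. Hence $T(r,g_P)=N(r,g_P)+S(r,f)\le C_1\overline N_P(r)+S(r,f)$. It remains to note that $f$ is algebraic over $k(g_P)$.
\end{proof}

By (a), the expansion $h=\sum h_jt^j$ is valid, to any prescribed order, as an expansion of functions at almost all $P$-points.

Put $\zeta=z-z_0$. If $f=f(z_0)+c\,\zeta^m(1+d_1\zeta+d_2\zeta^2+\cdots)$ with $c\neq0$, then
\begin{equation}\label{loc}
S_f=\frac{1-m^2}{2\zeta^2}+\sum_{j\ge1}\Big(\frac{j(j^2-m^2)}{m}\,d_j+\pi_j\Big)\zeta^{j-2},
\end{equation}
where $\pi_j$ is a polynomial in $d_1,\dots,d_{j-1}$ depending only on $m$ and $j$. Indeed, $d_j$ first enters $f''/f'=(m-1)/\zeta+\cdots$ through the term $j(m+j)m^{-1}d_j\zeta^{j-1}$. For integers $m\ge2$ and $j\ge1$,
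\begin{equation}\label{delta}
\Delta_m(j):=j(j^2-m^2)+1-m^2=(j+1)(j^2-j+1-m^2)\ne0,
\end{equation}
since $(j-1)^2<j^2-j+1<j^2$ for $j\ge2$.

Suppose now that $S_f\in L$, and let $P$ be a pole of $S_f$ on $X$ with $b=f(P)\ne\infty$. We call $P$ {\it fixed} if $b\in\C$, and {\it moving} otherwise.

\begin{lemma}\label{fixed}
Let $P$ be a fixed pole of $S_f$, of order $\kappa$. Then $\kappa\in\{1,2\}$, and $\mu=2/\kappa$ at almost all $P$-points. The $P$-points can be divided into $\kappa$ classes, on each of which every Laurent coefficient of every element of $L$ is given by $k$.
\end{lemma}

\begin{proof}
The poles of $S_f$ are double, so $\mu\kappa=2$ by Lemma \ref{points}. Let $t$ be a local parameter and $e=\nu_P(f-b)$. At almost every $P$-point, $f$ has multiplicity $m=e\mu\ge2$. Write
$$t=c_0\zeta^\mu(1+c_1\zeta+\cdots),\qquad S_f=s_0t^{-\kappa}+s_1t^{1-\kappa}+\cdots,\quad s_j\in k.$$
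By \eqref{loc}, $c_0^\kappa=2s_0(z_0)/(1-m^2)$. This gives $\kappa$ classes, on each of which $c_0$ is given by a nonzero element of $k$.

Fix a class and suppose that $c_0,\dots,c_{j-1}$ are given by $k$. Expanding $f-b$ in powers of $t$ shows that $d_1,\dots,d_{j-1}$ and $d_j-ec_j$ are given by $k$. Up to terms given by $k$, the coefficient of $\zeta^{j-2}$ in $S_f$ is therefore $j(j^2-m^2)c_j/\mu$ by \eqref{loc}. By the expansion in $t$, it is also $-\kappa c_j(1-m^2)/2=(m^2-1)c_j/\mu$ up to such terms. Thus $\Delta_m(j)c_j$, and hence $c_j$, is given by $k$. The assertion for $L$ follows by expanding in powers of $t$.
\end{proof}

\begin{lemma}\label{moving}
Let $P$ be a moving pole of $S_f$. Then $y=f-b$ is a local parameter at $P$. There is an integer $m\ge2$ such that, at almost all $P$-points, $y$ has a simple zero and $f$ has multiplicity $m$. The $P$-points can be divided into at most two classes, on each of which $f''(z_0)$ and the constant term of the Laurent series of $f''/f'$ are given by $k$.
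\end{lemma}

\begin{proof}
At almost every $P$-point, $y(z_0)=0=f'(z_0)$ and $b'(z_0)\ne0,\infty$, so $y$ has a simple zero. Hence $\mu=\nu_P(y)=1$ and
$$S_f=s_0y^{-2}+s_1y^{-1}+s_2+\cdots,\qquad s_j\in k.$$
By \eqref{loc}, $\eta=2s_0/b'^2\in k$ takes the value $1-m(z_0)^2$ at almost every $P$-point, where $m(z_0)$ is the multiplicity of $f$. Suppose that $\eta$ is not constant. For each $J$, the $P$-points with $m(z_0)\le J$ are then thin, so
$$\overline N_P(r)\le J^{-1}N(r,1/f')+S(r,f)\le2J^{-1}T(r,f)+S(r,f).$$
For large $J$ this contradicts Lemma \ref{points}(c). Thus $m(z_0)=m$ at almost all $P$-points.

Put $x=f''(z_0)/(2b'(z_0))$ and $\tilde x=f'''(z_0)/(6b'(z_0))$, and let each $*$ stand for a quantity given by $k$. Then
$$y=-b'(z_0)\,\zeta\,\big(1-(x+*)\zeta-(\tilde x+*)\zeta^2+\cdots\big).$$
So the coefficients of $\zeta^{-1}$ and $\zeta^0$ in $S_f$ are
$$A_1=(1-m^2)x+*,\qquad A_2=\tfrac12(1-m^2)(2\tilde x+3x^2)+*\,x+*.$$
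On the other hand, $f''/f'=(m-1)/\zeta+u_1+\cdots$ gives $A_1=-(m-1)u_1$. Hence $u_1=(m+1)x+*$.

If $m\ge3$, then $x=0$ and we are done. If $m=2$, the expansion of $f''/f'$ also gives $A_2=-u_1^2/2$ and $\tilde x=\frac23u_1x=2x^2+*\,x$. Therefore
$$0=A_2+\tfrac12u_1^2=\big(-\tfrac{21}2+\tfrac92\big)x^2+*\,x+*=-6x^2+*\,x+*.$$
Since $k$ is algebraically closed, there are $\eta_1,\eta_2\in k$ such that $x$ equals $\eta_1(z_0)$ or $\eta_2(z_0)$ at almost every $P$-point.
\end{proof}

The following computation will be used twice. If $f''/f'=\alpha f'+\beta$ with $\alpha,\beta\in L$, then
\begin{equation}\label{quad}
S_f=Af'^2+Bf'+C,\qquad A=\alpha_f+\tfrac12\alpha^2,\quad B=\alpha_z+\beta_f,\quad C=\beta_z-\tfrac12\beta^2.
\end{equation}
Suppose also that $y=f-b$ is a local parameter at some place, and that there
\begin{equation}\label{ab}
\alpha=n\,y^{-1}+O(1),\qquad\beta=-(m-1)b'y^{-1}+O(1)
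\end{equation}
with numbers $n$ and $m$. Then
\begin{equation}\label{AB}
A=\tfrac12n(n-2)\,y^{-2}+O(y^{-1}),\qquad B=(n+m-1)\,b'y^{-2}+O(y^{-1}).
\end{equation}

Next we consider first-order equations. If $f'$ is algebraic over $k(f)$, then $L=k(f,f')$ is closed under differentiation. We call a place {\it ordinary} if $t'$ is a unit for a local parameter $t$, and {\it invariant} if $t'$ vanishes there. By \eqref{der}, at an ordinary place $\nu_P(h')=\nu_P(h)-1$ whenever $\nu_P(h)\ne0$, and at an invariant place $\nu_P(h')\ge\nu_P(h)$ for all $h$.

\begin{lemma}\label{first}
Let $f'$ be algebraic over $k(f)$ and $L=k(f,f')$. Then every place is ordinary or invariant, so that each $\O_P$ is closed under differentiation. Moreover, one of the following holds.
\begin{itemize}
\item $\gen=0$, there are at most two invariant places, and $L=k(\phi)$ with $\phi$ as in Theorem {\rm\ref{T2}(b)}.
\item $\gen=1$, there is no invariant place, and $L=k(\phi,\phi')$ with $\phi$ as in Theorem {\rm\ref{T2}(c)}.
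\end{itemize}
\end{lemma}

\begin{proof}
If $\nu_P(t')<0$, then $t'/t$ has a multiple pole at $P$. By Lemma \ref{points}(a),(c) it then has multiple poles as a function of $z$, which is impossible for a logarithmic derivative. This proves the first claim.

Let $\gen=0$ and $L=k(\phi)$. Then $\phi'$ is regular where $\phi$ is, and $(1/\phi)'$ is regular at the pole of $\phi$. So $\phi'$ is a polynomial in $\phi$ of degree at most two. If three places were invariant, we could choose $\phi$ to be $0,1,\infty$ there. This would give $\phi'=0$, which is absurd.

Let $\gen\ge1$ and suppose that $Q$ is invariant. Take $h\in\A_Q\setminus k$ with a pole of least order. Then $h'=\alpha h+\beta$ with $\alpha,\beta\in k$. At a ramification place of $h$ with finite value $c$, the element $(h-c)'$ vanishes, so $c'=\alpha c+\beta$. By the Riemann--Hurwitz formula there are two distinct such values $c_1,c_2$. Then $(h-c_1)/(c_2-c_1)$ has derivative zero, which contradicts $h\notin k$.

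So all places are ordinary. Differentiation now shows that if $n\geq1$ is a pole order in $\A_P$, then so is $n+1$. Thus $X$ has no Weierstrass places, and $\gen=1$. Write $L=k(\phi,\psi)$ with $\phi\in\L(2P)$, $\psi^2=\phi(\phi-1)(\phi-\lambda)$ and $\lambda\in k\setminus\{0,1\}$. Then $\phi'=\alpha_0\psi+\alpha\phi+\beta$ with coefficients in $k$. As before, $c'=\alpha c+\beta$ for $c=0,1,\lambda$. Hence $\alpha=\beta=\lambda'=0$ and $\phi'=\alpha_0\psi$.
\end{proof}

The last lemma concerns the autonomous equation.

\begin{lemma}\label{sym}
Let $\Phi$ be a nonconstant meromorphic solution of $S_\Phi^p=R(\Phi)$, where $R\in\C(w)$ has a pole of order $l$ at $\tau\in\C$. Then all $\tau$-points of $\Phi$ have multiplicity $m=2p/l\ge2$. Let $z_1,z_2$ be $\tau$-points, possibly equal, with $\Phi(z_i+\zeta)=\tau+c_i\zeta^m+\cdots$. If $\epsilon^m=c_2/c_1$, then $\epsilon^{2p}=1$ and $\Phi(z_2+\zeta)\equiv\Phi(z_1+\epsilon\zeta)$.
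\end{lemma}

\begin{proof}
Comparing leading terms gives $ml=2p$ and $c_1^l=c_2^l$, so $\epsilon^{2p}=1$. The two functions of $\zeta$ therefore solve the same equation and have the same leading term. Insert \eqref{loc} in the equation and divide by the common leading term of the two sides. In the coefficient of $\zeta^j$, the unknown $d_j$ occurs with the factor $l\,j(j^2-m^2)/(1-m^2)$ on the left and $-l$ on the right. The difference is $l\Delta_m(j)/(1-m^2)\ne0$. So the leading term determines all the $d_j$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{T1}}

Assume that $S_f\notin K$, so that $S_f\notin k$. The field $L=k(f,S_f)$ is finite over $k(f)$, and $S_f$ has a pole on $X$. By linear disjointness it suffices to prove that $[L(f'):L]\le2$. A M\"obius transformation of $f$ changes neither $L$ nor $L(f')$. We may therefore assume that the poles of $f$ on $X$ are simple and are not poles of $S_f$.

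\medskip
\noindent{\it Case 1: $S_f$ has a fixed pole $P$.} Let $g=g_P$. Since $g'=g_z+g_ff'$ and $g_f\ne0$, it suffices to show that $1,g',g'^2$ are linearly dependent over $L$. Suppose that they are not. Then the $k$-vector space
$$U=\{h_0+h_1g'+h_2g'^2:\ h_i\in\L(NP)\}$$
has dimension $3N+O(1)$ as $N\to\infty$. By Lemmas \ref{ring} and \ref{points}, each $H\in U$ lies in $\B$, and almost all its poles are $P$-points. At almost every $P$-point the order of $H$ is at least $-\mu N-O(1)$.

Consider one of the $\kappa$ classes in Lemma \ref{fixed}, and assume that it is not thin. Let $U_j$ be the subspace of those $H\in U$ that have order at least $j$ at almost all points of this class. The coefficient of $\zeta^j$ is given by $k$, and it defines a $k$-linear map $U_j\to k$ with kernel $U_{j+1}$. Hence $U_1$ has codimension at most $\mu N+O(1)$.

The elements of $U$ that vanish at almost all $P$-points thus form a subspace of codimension at most $\kappa\mu N+O(1)=2N+O(1)$. For large $N$ this subspace contains some $H\ne0$. This contradicts Lemma \ref{ring}, because the $P$-points are not thin.

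\medskip
\noindent{\it Case 2: $S_f$ has a moving pole $P$, and $\gen\ge1$.} Let $Y$ be an indeterminate and put $\delta h=h_z+h_fY$ for $h\in L$. Substituting $Y=f'$ turns $\delta h$ into $h'$. Let $M\subset L+LY$ be the $\A_P$-module generated by $1$ and the $\delta h$ with $h\in\A_P$. It is finitely generated. By \eqref{der}, its localization at a place $Q\ne P$ with local parameter $t_Q\in\A_P$ is
$$E_Q=\O_Q+\O_Q\,\delta t_Q.$$
With $y=f-b$ as in Lemma \ref{moving}, set
$$E_P=\O_P+\O_P\,Y/y.$$
These modules define a vector bundle $E$ of rank two on $X$. The map $h_0+h_1Y\mapsto h_1\,df$ sends $\delta t_Q$ to $dt_Q$ and $Y/y$ to $dy/y$. It gives an exact sequence
$$0\longrightarrow\O_X\longrightarrow E\longrightarrow\Omega^1_X(P)\longrightarrow0.$$
Thus $\deg E=2\gen-1$, and $\operatorname{Sym}^2E$ has rank $3$ and degree $3(2\gen-1)$. By the Riemann--Roch theorem,
$$\dim_kH^0(X,\operatorname{Sym}^2E)\ge3(2\gen-1)+3(1-\gen)=3\gen\ge3.$$
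The sections are polynomials in $L[Y]$ of degree at most two. Choose a section $H(Y)\notin k$.

Since $X\setminus\{P\}$ is affine, $H$ is a sum of products of two elements of $M$. So $H(f')$ is a polynomial in elements of $\A_P$ and their derivatives. It lies in $\B$, and almost all its poles are $P$-points.

At $P$ we have $H=h_0+h_1Y/y+h_2(Y/y)^2$ with $h_i\in\O_P$. At almost every $P$-point, $f'/y$ is holomorphic with value $-f''(z_0)/b'(z_0)$. Hence $H(f')$ has a thin set of poles, and its values are given by $k$ on each class of Lemma \ref{moving}. One of these classes is not thin, so $H(f')=\eta\in k$ by Lemma \ref{ring}. Then $H(Y)-\eta$ is a nonzero polynomial of degree at most two with the root $f'$.

\medskip
\noindent{\it Case 3: all poles of $S_f$ are moving, and $\gen=0$.} Denote these poles by $P=P_1,P_2,\dots$, and the multiplicities from Lemma \ref{moving} by $m=m_1,m_2,\dots$. Let $(f)_\infty$ be the polar divisor of $f$ on $X$. Since $\gen=0$, there are $G\in L$ and an integer $n$ such that
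$$\operatorname{div}G=nP+\sum_{i\ge2}(m_i-1)P_i-2(f)_\infty.$$
There is also $\phi\in\L(P)$ with $\phi=-b'/y+O(1)$ at $P$, where $b=f(P)$ and $y=f-b$. At almost every $P$-point, $\phi$ has a simple pole with residue $1$.

Every zero of $f'$ is a pole of $S_f$, so almost every one is a $P_i$-point for some $i$. Almost every pole of $f$ is a $Q$-point for a place $Q$ in $(f)_\infty$. At almost all of these $S_f$ is holomorphic, so the pole is simple and $\mu=1$. Consequently, almost all zeros and poles of $f'/G$ are $P$-points, and its order at almost every $P$-point is $m-1-n$. It follows that
\begin{equation}\label{chi}
\chi=\frac{f''}{f'}-\frac{G'}{G}-(m-1-n)\phi\in\B
\end{equation}
has a thin set of poles.

Expanding $G$ and $\phi$ in powers of $y$ shows that the constant terms of $G'/G$ and $\phi$ at a $P$-point have the form $*\,f''(z_0)+*$, with coefficients given by $k$. By Lemma \ref{moving}, the values of $\chi$ are given by $k$ on a set that is not thin. Hence $\chi\in k$ by Lemma \ref{ring}.

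We have obtained $f''/f'=\alpha f'+\beta$, where
$$\alpha=G_f/G,\qquad\beta=G_z/G+(m-1-n)\phi+\chi$$
belong to $L$ and satisfy \eqref{ab} at $P$. Since $m\ge2$, the numbers $n(n-2)$ and $n+m-1$ are not both zero. By \eqref{AB} we have $(A,B)\ne(0,0)$, and \eqref{quad} is the required equation for $f'$ over $L$. \qed

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

Necessity follows from Theorem \ref{T1} and Lemma \ref{first}. Conversely, (a) is itself an equation \eqref{alg}. In cases (b) and (c), $f$ lies in a field that is closed under differentiation and has transcendence degree one over $k$. So $f$ and $S_f$ are algebraically dependent over $k$, and hence over $K$.

For the corollary, note first that every nonconstant rational function satisfies an autonomous equation \eqref{alg}. Take $K=k=\C$. Then (a) and (b) give the rational functions of $e^{cz}$, and (c) gives the elliptic functions.

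Now take $K=\C(z)$. If $S_f\notin K$, apply Theorem \ref{T1} and Gol'dberg's theorem \cite{Gol}: meromorphic solutions of first-order algebraic differential equations with rational coefficients have finite order. If $S_f\in K$, then $E=1/f'$ solves the linear equation $E'''+2S_fE'+S_f'E=0$ with rational coefficients. So $E$ has finite order \cite{Laine}, and so does $f$. \qed

\subsection{Proof of Theorem \ref{T3}}

Write $\sigma=S_f$ and $v=f'$. Since $R\notin K$, we have $\sigma\notin k$. By Theorem \ref{T1}, Lemma \ref{first} applies to $L=k(f,v)$. Let $d=[L:k(f)]$. Differentiating $f'=v$ twice gives
\begin{equation}\label{form}
\sigma=vv_{ff}-\tfrac12v_f^2+2v\,(v_z/v)_f+(v_z/v)_z-\tfrac12(v_z/v)^2.
\end{equation}
This yields the formulas for $R$ in (i) and (ii), and the converse statement in those cases. It remains to find the first-order equation.

The three alternatives are preserved by M\"obius transformations of $f$. So we may assume that $\infty$ is not a pole of $R$, and that the poles of $f$ on $X$ are simple and ordinary. Then $v$ has double poles at these $d$ places and no other poles.

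At an invariant place all logarithmic derivatives are regular, and so is $\sigma$. At an ordinary place with local parameter $t$, the difference $h'/h-\nu_P(h)\,t'/t$ is regular for every $h\ne0$. If $v$ is a unit there, then $\sigma$ is regular. If $\nu_P(v)=m-1\ge1$, then
\begin{equation}\label{sig}
\sigma=\tfrac12(1-m^2)(t'/t)^2+O(t^{-1}).
\end{equation}
Thus the poles of $\sigma$ on $X$ are double, and they are exactly the ordinary zeros of $v$. By \eqref{sch}, they are also exactly the places lying over the poles $w=b\in k$ of $R$.

\medskip
\noindent{\it Case 1: $R$ has a nonconstant pole.} Let $b$ be any such pole and put $y=f-b$. At each place over $b$, the element $y'=v-b'$ is a unit, so $y$ is a local parameter. There are therefore $d$ such places, and they give the $d$ embeddings of $L$ into $k((y))$ over $k(f)$.

By \eqref{sig}, each expansion of $\sigma$ begins with $\frac12(1-m^2)b'^2y^{-2}$, where $m-1$ is the order of $v$ at the place. These expansions have the same $p$th power. Hence $m$ is the same at all $d$ places, and the expansions coincide. Thus $\sigma\in k(f)$.

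Let $b_1,b_2,\dots$ be the nonconstant poles of $R$, with the corresponding integers $m_1,m_2,\dots$. Let $\tau_1,\dots,\tau_\ell$ be the constant poles. At a place over $\tau_j$, the ramification index of $f$ is $\nu_P(v)+1\ge2$. It divides $\nu_P(\sigma)=-2$, because $\sigma\in k(f)$. So the index is $2$ and $\nu_P(v)=1$. Since $v$ has $2d$ zeros on $X$, we get
$$\rho:=2-\sum_i(m_i-1)-\frac\ell2\ge0.$$
Consider
$$\frac{v'}v-\sum_i(m_i-1)\frac{v-b_i'}{f-b_i}-\frac12\sum_j\frac v{f-\tau_j}-\rho\,\frac v{f-b_1}.$$
Over the $b_i$ and the $\tau_j$ the polar parts cancel; here we use that $v/(f-b_1)$ is regular over $b_1$. At the poles of $f$ they cancel by the definition of $\rho$. At all other places each term is regular. So this element belongs to $k$.

Hence $v'/v=\alpha v+\beta$ with $\alpha,\beta\in k(f)$. At $y=f-b_1$, the expansions \eqref{ab} hold with $m=m_1$ and $n=m_1-1+\rho>0$. By \eqref{AB}, $B$ has a pole of order exactly two there, and $A$ has a pole of order at most two.

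Suppose that $d\ge2$. Then $v$ has two distinct expansions $v_1,v_2\in y\,k[[y]]$. Both satisfy \eqref{quad}, whose coefficients lie in $k(f)$. Subtraction gives $A(v_1+v_2)=-B$. This is impossible, since the left side has at most a simple pole. Thus $d=1$, and $v$ is a polynomial in $f$ of degree at most two. Its coefficients lie in $K$ by linear disjointness. This is (i).

\medskip
\noindent{\it Case 2: all poles of $R$ are constant.} We proceed in three steps.

\smallskip
\noindent{\it Step 1: the variables separate.} Consider the differential $\omega=df/v$ on $X$. At a place where $f$ has a nonconstant value $b$, the element $v$ is a unit. Indeed, an ordinary place of this kind is not a pole of $\sigma$, and at an invariant one $v$ has the value $b'\ne0$. At an ordinary place where $f$ has a value in $\C\cup\{\infty\}$, the differential $\omega$ has order zero. So $\omega$ can have poles only at invariant places where $f$ has a value $c\in\C$.

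Let $Q$ be such a place. Then $\gen=0$ by Lemma \ref{first}. Choose a generator $\psi$ of $L$ with its pole at $Q$. After an affine change of $\psi$ over $k$,
$$f-c=\psi^{-e}+O(\psi^{-e-2}),\qquad\psi'=\alpha\psi+\beta\quad(\alpha,\beta\in k).$$
Then $v=-e\alpha\psi^{-e}-e\beta\psi^{-e-1}+O(\psi^{-e-2})$. If $\alpha\ne0$, then $\omega$ has a simple pole at $Q$. If $\alpha=0$, then $\beta\ne0$ and the pole is double. In the latter case there is no other invariant place: at such a place the value $\eta$ of $\psi$ would satisfy $\eta'=\beta$, making $\psi-\eta$ constant.

By Lemma \ref{first}, the polar divisor of $\omega$ therefore has degree at most $2-2\gen$, for both $\gen=0$ and $\gen=1$. As $\deg\omega=2\gen-2$, the differential $\omega$ has no zeros. In particular, $f$ is unramified over every nonconstant value.

It follows that $v_z/v$ has no poles on $X$. At a place over a nonconstant value $b$, we use \eqref{der} with $t=f-b$ and the fact that $v$ is a unit. At a place over $c\in\C$, we expand in $t=(f-c)^{1/e}$, where $e$ is the ramification index; over $\infty$ we use $t=1/f$. In these two cases $h\mapsto h_z$ just differentiates the coefficients. So $v_z/v$ is regular with value $a'/a$, where $a\in k$ is the leading coefficient of $v$.

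Thus $v_z/v=a'/a$ identically for any one such $a$, and $h=v/a$ satisfies $h_z=0$. The coefficients of the minimal polynomial of $h$ over $k(f)$ are killed by the same derivation, so they lie in $\C(f)$.

Let $X_0$ be the compact Riemann surface of the field $L_0=\C(f,h)$, so that $X$ is its extension to $k$. The differential $\omega_0=df/h$ has no zeros. Hence $(X_0,\omega_0)$ is a torus with a holomorphic differential, or the sphere with $d\phi$ or $c\,d\phi/\phi$ for a suitable coordinate $\phi$. In each case, the complement of the poles of $\omega_0$ is a quotient of the $\xi$-plane by translations, with $\omega_0=d\xi$. The functions $f$ and $h$ on $X_0$ lift to a meromorphic function $\Phi(\xi)$ and its derivative. Locally $f(z)=\Phi(\xi(z))$ with $\xi'=a$, and \eqref{form} becomes
\begin{equation}\label{sep}
\sigma=a^2\sigma_0+S_\xi,\qquad\sigma_0=hh_{ff}-\tfrac12h_f^2\in L_0,\qquad S_\xi=(a'/a)'-\tfrac12(a'/a)^2\in k.
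\end{equation}
The element $\sigma_0$ lifts to $S_\Phi$.

\smallskip
\noindent{\it Step 2: $\Phi$ solves an autonomous equation.} If $\sigma\in k(f)$, then $\sigma_0\in k(f)\cap L_0=\C(f)$. In this case put $p_0=1$.

Suppose that $\sigma\notin k(f)$. As $\sigma^p\in k(f)$, the trace of $\sigma$ from $L$ to $k(f)$ is zero. Taking traces in \eqref{sep} gives $S_\xi=\lambda a^2$ with $\lambda\in k\cap\C(f)=\C$. If $\lambda=0$, then $\xi$ is a M\"obius function of $z$. If $\lambda\ne0$, then $\exp(\sqrt{2\lambda}\,\xi)$ has zero Schwarzian derivative, and so is a M\"obius function of $z$. In both cases $a=\xi'$ is rational, and it is either constant or $O(1/z)$ at infinity.

Assume that $a$ is not constant, so that it has a finite pole. The pair $(f,h)$ defines a holomorphic map $\C\to X_0$ that pulls $\omega_0$ back to $a\,dz$. So $\omega_0$ has a pole, and $X_0$ is the sphere. Then $\phi$ is a meromorphic function of $z$ with $\phi'=a$ or $c\,\phi'/\phi=a$. It has finitely many poles and polynomial growth. Hence $\phi$ and $f$ are rational, a contradiction.

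So $a$ is constant, and we may take $a=1$. Then $\sigma=\sigma_0$, and $R(z,f)=\sigma_0^p\in k(f)\cap L_0=\C(f)$. Thus $R$ has constant coefficients. In this case put $p_0=p$.

\smallskip
\noindent{\it Step 3: conclusion.} In both cases $S_\Phi^{p_0}=R_0(\Phi)$ for a nonconstant $R_0\in\C(w)$. Let $\tau$ be a pole of $R_0$; it is finite by our normalization. The points of $X_0$ over $\tau$ are poles of $\sigma$. So they are ordinary, they are not poles of $\omega_0$, and they come from $\tau$-points of $\Phi$. By Lemma \ref{sym}, $h^{2p_0}$ takes the same value at all points of $X_0$ over any $w$ near $\tau$. Therefore $h^{2p_0}\in\C(f)$.

If $p_0=1$, then $h^2=q(f)$, and the location and order of the poles of $h$ show that $q$ is a polynomial of degree four. So $f'^2=a^2q(f)$. The coefficient $a^2=f'^2/q(f)$ lies in $k\cap\M=K$. This is (ii), with $a^2$ in place of $a$.

Now let $\sigma\notin k(f)$, and let $n$ be the least positive integer with $h^n\in\C(f)$. Then $n\mid2p$. Since $h_f/h\in\C(f)$, we have $\sigma_0/h^2\in\C(f)$, and so $n\ge3$. The extension $L_0/\C(f)$ is cyclic of degree $n$, and a generator of its group multiplies $\omega_0$ by a primitive $n$th root of unity. This excludes $\omega_0=c\,d\phi/\phi$, which an automorphism can multiply only by $\pm1$. The case $\omega_0=d\phi$ is excluded because $a=1$ and $f$ is transcendental.

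Thus $X_0$ is a torus, and the generator is a rotation of order $n=3$, $4$ or $6$. With the origin at a fixed point, the field of invariants is generated by $\wp'$ $(g_2=0)$, $\wp^2$ $(g_3=0)$ or $\wp^3$ $(g_2=0)$, respectively. This field is $\C(f)$, so (iii) holds. Conversely, for these functions $f'^n$ and $S_f/f'^2$ are rational in $f$. Hence so is $S_f^p$ whenever $n\mid2p$. \qed

\subsection{Proof of Theorem \ref{T4}}

The Schwarzian derivative of $(z-z_0)^m$ is $(1-m^2)/(2(z-z_0)^2)$. Its $m$th power is rational in $(z-z_0)^m$, which proves sufficiency.

Conversely, let $f$ be a rational solution of degree at least two. Then $S_f\not\equiv0$ and $S_f(\infty)=0$, so $R$ is not constant. After a M\"obius transformation, $R$ has a pole $\tau\in\C$. Moreover $f(\infty)\ne\tau$, since $S_f(\infty)=0$. By Lemma \ref{sym}, all $\tau$-points have the same multiplicity $m\geq2$, and $f$ is invariant under the rotations of order $m$ about each of them. Two distinct $\tau$-points would give $f$ a nonzero period. So there is a single $\tau$-point $z_0$, and $\deg f=m$. By the rotational invariance, $f$ is a rational function of degree one in $(z-z_0)^m$. \qed

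\subsection{Examples}

\begin{example}
Cases (i) and (ii) of Theorem \ref{T3} occur for non-autonomous equations. The solutions of $f'=f^2+z$, which are meromorphic and transcendental, satisfy
$$S_f=2z-\frac{4f}{f^2+z}-\frac3{2(f^2+z)^2}.$$
The entire function $f=\cos\sqrt z$ satisfies $f'^2=(1-f^2)/(4z)$ and
$$S_f=\frac{f^2+2}{8z(f^2-1)}+\frac3{8z^2}.$$
\end{example}

\begin{example}
The degree two in Theorem \ref{T1} cannot be lowered. For $f=\wp$ and $K=\C$ we have $K(f,S_f)=\C(\wp)$, and this field does not contain $\wp'$.
\end{example}

\begin{example}
Theorem \ref{T1} fails if $F$ is also allowed to depend on $f'$. A solution of the first Painlev\'e equation $f''=6f^2+z$ satisfies
$$S_f=12f+\frac1{f'}-\frac{3(6f^2+z)^2}{2f'^2}.$$
It satisfies no first-order algebraic differential equation over $\C(z)$ \cite{Nish}, and in particular $S_f\notin\C(z)$.
\end{example}

\end{document}
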